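\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Khr}{\widetilde{Kh}}
\newcommand{\br}[1]{[\![#1]\!]}

\title[Mutation and unreduced Khovanov homology]{Mutation invariance of unreduced Khovanov homology and a congruence for multicurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Conway mutation preserves the Bar-Natan complex of a knot over a field, and hence its unreduced Khovanov homology, unless the reduced multicurves of the two tangles share a component of length $2$ modulo $4$. We also prove invariance when one tangle has a suitable unknotted rational closure.
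\end{abstract}
\maketitle

\section{Introduction}

Khovanov homology \cite{Kh} categorifies the Jones polynomial, which cannot see Conway mutation \cite{Con}. Wehrli found mutant links with different Khovanov homology \cite{W03}. Later, completing an argument of Bar-Natan \cite{BNmut}, he showed that component-preserving mutation does not change Khovanov homology over $\Ftwo$ \cite{W10}. Bloom gave an independent proof \cite{Bl}. In 2026, Kotelskiy, Watson and Zibrowius proved that the \emph{reduced} Khovanov homology of a knot is mutation invariant over every field \cite{KWZ26}. Outside characteristic $2$ the reduced theory does not determine the unreduced one, so their theorem leaves open whether mutant knots have the same Khovanov homology over $\Q$. This paper gives a partial answer.

Let $k$ be a field of characteristic different from $2$. We write $C(K)$ for the Bar-Natan complex of a knot $K$, a bigraded complex of free $k[G]$-modules. The homology of $C(K)/G$ is reduced Khovanov homology, and that of $C(K)/G^2$ is unreduced Khovanov homology. The complex also determines the Lee spectral sequence \cite{Lee}. We write $\Khr(T)$ for the reduced multicurve of a Conway tangle $T$ over $k$ \cite{KWZ19}. We prove:

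\begin{theorem}\label{thm:main}
Let a Conway sphere split a knot $K$ into tangles $T$ and $T'$. Suppose that no curve of length congruent to $2$ modulo $4$ occurs in both $\Khr(T)$ and $\Khr(T')$. Then the graded homotopy type of $C(K)$ is invariant under all three mutations along the sphere.
\end{theorem}

The length of a curve is defined in Subsection~\ref{subs:length}. Local systems and gradings play no part in the hypothesis. If $\Khr(T)$ has no component of length $2$ modulo $4$, the theorem applies to every knot containing $T$. Our second result has a purely topological hypothesis.

\begin{theorem}\label{thm:closure}
Let a Conway sphere split a knot $K$ into tangles $T$ and $T'$. Suppose that closing $T$ with some rational tangle $Q$ gives an unknot, a two-component unlink or a Hopf link. In the first case, suppose also that $Q$ and $T'$ have the same connectivity. Then the graded homotopy type of $C(K)$ is invariant under all three mutations along the sphere.
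\end{theorem}

\begin{corollary}\label{cor:sat}
Let $P$ be a pattern knot that meets a meridian disk of the solid torus in two points of opposite sign, such as a Whitehead pattern. For any knots $J_1,J_2$, the satellites $P(J_1\#J_2)$ and $P(J_1\#rJ_2)$ have the same Khovanov homology over every field. Here $r$ denotes orientation reversal.
\end{corollary}

These results fall short of settling the question over $\Q$. We neither remove the hypothesis of Theorem~\ref{thm:main} nor produce a counterexample.

Our starting point is the strategy of \cite{KWZ19,KWZ26}: mutation changes the local systems of a multicurve by signs, and only parallel curves can detect these signs. The reduced theory is handled there by a classification of the components of $\Khr(T)$. The curves that compute the unreduced theory are not covered by that classification. We combine the dot migration of \cite{BNmut,W10} with a rescaling operation, which shows that a curve detecting a mutation leaves the same trace in $\Khr(T)$ and in $\Khr(T')$. An Euler characteristic computation modulo $8$ then identifies that trace.

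In Section~\ref{s:mutation}, we reduce both theorems to mutations that preserve the arcs of one tangle. Section~\ref{s:bracket} recalls the tangle invariants. Section~\ref{s:dots} develops the operations on dots, and Section~\ref{s:proof} contains the proofs.

\section{Conway mutation}\label{s:mutation}

All tangles below consist of two arcs in a ball, with four fixed ends, one of which is marked $*$. We denote the two crossingless diagrams by $\circ$ and $\bullet$. Let $e_1$ be the end joined to $*$ in $\circ$, let $e_2$ be the end joined to $*$ in $\bullet$, and let $e_3$ be the end opposite to $*$. A tangle has \emph{connectivity} $p$ if it joins $*$ to $e_p$. Let $R_p$ be the rotation by $180^\circ$ that permutes the ends and exchanges $*$ with $e_p$. The product of any two of $R_1,R_2,R_3$ is the third.

Let $L(T,T')$ be the link obtained by gluing $T$ to the reflection of $T'$ in the boundary sphere. It is a knot exactly when the connectivities $p$ of $T$ and $p'$ of $T'$ differ. In the theorems we regard the outer tangle as a tangle in the ball in this way, so that $K=L(T,T')$. The \emph{mutants} of $K$ are the knots $L(R_iT,T')$.

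\begin{lemma}\label{lem:reduce}
The three mutants of $K$ are $L(R_pT,T')$, $L(T,R_{p'}T')$ and $L(R_pT,R_{p'}T')$.
\end{lemma}

\begin{proof}
Rotating both tangles by $R_{p'}$ is an isotopy. Hence the last two knots are $L(R_{p'}T,T')$ and $L(R_{p'}R_pT,T')$.
\end{proof}

Both theorems will follow from the next proposition, which is proved in Section~\ref{s:proof}.

\begin{proposition}\label{prop:main}
Under the hypothesis of Theorem~\ref{thm:main} or of Theorem~\ref{thm:closure}, the complexes of $L(T,T')$, $L(R_pT,T')$ and $L(T,R_{p'}T')$ are graded homotopy equivalent.
\end{proposition}

Mutation does not alter the numbers of positive and negative crossings. We therefore suppress the overall grading shifts that these numbers determine.

\section{The bracket of a Conway tangle}\label{s:bracket}

\subsection{The algebra $\B$}
We use Bar-Natan's dotted cobordisms \cite{BN} over $k[t]$. A sphere is $0$, a dotted sphere is $1$, two dots on one component equal $t$, and a neck is the sum of the two ways of cutting it and adding a dot. For an end $e$, let $x_e$ denote multiplication by a dot at $e$. Put $G=2x_*$, so that $G^2=4t$.

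After delooping, the bracket $\br{T}$ is a finite bigraded complex over the endomorphism algebra $\B$ of $\bullet\oplus\circ$. By \cite[Theorem~4.21]{KWZ19}, this algebra is generated by the saddles $S\colon\bullet\to\circ$ and $S'\colon\circ\to\bullet$ and by two loops $D_\bullet,D_\circ$. The only relations say that the product of a loop and a saddle, in either order, is zero. Each loop is a dot on the arc not containing $*$ minus a dot on the arc containing $*$. Saddles have quantum degree $-1$, and loops have quantum degree $-2$. We will use the central elements
\[
u_1=x_*-x_{e_1}=-D_\bullet,\qquad u_2=x_*-x_{e_2}=-D_\circ,\qquad u_3=x_*+x_{e_3}=SS'+S'S.
\]
They satisfy $G=u_1+u_2+u_3$. The \emph{$p$-weight} of a monomial in $\B$, for $p=1,2,3$, is the number of its factors equal to $D_\bullet$, $D_\circ$, $S$, respectively. Thus $u_i$ has $p$-weight $1$ if $i=p$, and $0$ otherwise.

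For complexes $Z,Z'$ over $\B$, the morphism complex $\Mor(Z',Z)$ is a finite complex of free $k[G]$-modules. The gluing theorem \cite[Sections~4 and~7]{KWZ19} states that
\begin{equation}\label{eq:glue}
C(L(T,T'))\simeq\Mor(\br{T'},\br{T}).
\end{equation}
For $n\geq1$, let $Z_n$ be the mapping cone of $G^n\colon Z\to Z$. Since $G$ is null-homotopic on $Z_1$, the complex $(Z_n)_1\cong(Z_1)_n$ is a sum of two shifted copies of $Z_1$.

\begin{lemma}\label{lem:quotients}
A finite bigraded complex $C$ of free $k[G]$-modules is determined up to homotopy by the bigraded dimensions of the homologies of $C/G^n$, $n\geq1$.
\end{lemma}

\begin{proof}
Up to homotopy, $C$ is a sum of shifted copies of $k[G]$ and of the cones $E_m$ of $G^m\colon k[G]\to k[G]$, $m\geq1$. Let $z$ record the degree of $G$, let $\tau$ record homological degree $-1$, and put $[n]=1+z+\dots+z^{n-1}$. Modulo $G^n$, the homologies of $k[G]$ and $E_m$ have Poincar\'e polynomials
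\[
[n]\qquad\text{and}\qquad[\min(m,n)]\,(1+\tau z^{\max(m,n)}).
\]
We must show that these sequences are linearly independent over the ring of grading shifts. Consider a relation with coefficients $a_\infty,a_1,\dots,a_M$, and put $A=\sum_{m\leq M}a_m[m]$. For $n\geq M$ it reads $a_\infty[n]+A(1+\tau z^n)=0$. Comparing the constant term and the coefficient of $z^n$ gives $A=a_\infty=0$. If $M=1$, we are done. Otherwise, the relation for $n=M-1$ becomes
\[
a_M\bigl([M-1](1+\tau z^M)-[M](1+\tau z^{M-1})\bigr)=0.
\]
Hence $a_M=0$, and we conclude by induction on $M$.
\end{proof}

\subsection{Curves}
A \emph{closed curve} $\gamma$ is encoded by a non-periodic cyclic sequence of bigraded copies of $\bullet$ and $\circ$. Neighbours are joined by an arrow of bidegree $(1,0)$ pointing in one of the two directions. The labels of the arrows are alternately positive powers of a loop and non-empty products of saddles. A \emph{local system} is a non-zero finite-dimensional vector space $V$ with an automorphism, called its monodromy. Tensoring all generators with $V$ and inserting the monodromy in one arrow gives a complex $\gamma_V$. An \emph{arc} is encoded in the same way by a linear sequence. These sequences describe immersed curves in the four-punctured sphere.

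We need the following results of \cite[Section~5]{KWZ19}.
\begin{enumerate}
\item[(C1)] Every complex over $\B$ is homotopy equivalent to a direct sum of arcs and closed curves with local systems. The underlying curves are uniquely determined. We say that these curves, considered without gradings and orientations, \emph{occur} in the complex.
\item[(C2)] Let $\gamma$ be a closed curve, and let $\delta$ be an arc or a different closed curve. The homologies of $\Mor(\gamma_V,\delta_W)$ and $\Mor(\delta_W,\gamma_V)$ are finite-dimensional. In each bidegree, their dimensions are $\dim V\cdot\dim W$ times a number independent of $V$ and $W$. The same holds for $\Mor(\gamma_V,\gamma_W)$ outside quantum degree $0$.
\end{enumerate}
The components of $\Khr(T)$ are, by definition, the curves occurring in $\br{T}_1$.

Extending $k$ does not change which curves occur. By Lemma~\ref{lem:quotients}, it does not affect the conclusions of our theorems either. \emph{From now on, $k$ is algebraically closed.}

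\subsection{Winding numbers and length}\label{subs:length}
Traverse a closed curve $\gamma$ once. Let $w_p(\gamma)$ be the sum of the $p$-weights of its labels, counted negatively for arrows traversed backwards. These are the winding numbers of $\gamma$ around the three unmarked punctures, up to an overall sign. The signed counts of $S$ and of $S'$ agree, because the traversal returns to its starting object. It also returns to its starting quantum grading, so
\begin{equation}\label{eq:sum}
w_1(\gamma)+w_2(\gamma)+w_3(\gamma)=0.
\end{equation}

For a complex $Z$, define $c(Z)=(c_\bullet,c_\circ)\in\Z[i]^2$ as follows. The entry $c_\bullet$ is the sum of $(-1)^hi^q$ over all generators $\bullet$, where $(h,q)$ is the bigrading, and $c_\circ$ is defined likewise. This is an additive homotopy invariant. The two copies of $Z$ in $Z_1$ differ by $1$ in homological degree and by $2$ in quantum degree. With a suitable normalization of the cone, we therefore have
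\begin{equation}\label{eq:double}
c(Z_1)=2c(Z).
\end{equation}

Write $c(\gamma)$ for the value of $c$ on a closed curve with a one-dimensional local system. Along $\gamma$, the parity of $q$ changes exactly when the type of the generator does. So each entry of $c(\gamma)$ is an integer times a power of $i$. Every generator $\bullet$ lies on exactly one arrow labelled $D_\bullet^m$. The contributions of the two ends of this arrow cancel if $m$ is even, and are equal if $m$ is odd. The same is true for $\circ$. It follows that
\begin{equation}\label{eq:parity}
|c_\bullet(\gamma)|\equiv2w_1(\gamma),\qquad|c_\circ(\gamma)|\equiv2w_2(\gamma)\pmod 4.
\end{equation}

\begin{definition}
The \emph{length} of a closed curve $\gamma$ is $\ell(\gamma)=\frac12\gcd(|c_\bullet(\gamma)|,|c_\circ(\gamma)|)$.
\end{definition}

By \eqref{eq:sum} and \eqref{eq:parity}, the length is odd if and only if some $w_p(\gamma)$ is odd. Equivalently, $\gamma$ is non-zero in the $\Ftwo$-homology of the four-punctured sphere.

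Kotelskiy, Watson and Zibrowius prove that every component of $\Khr(T)$ is a closed curve of one of two kinds, called \emph{rational} and \emph{special} \cite[Theorem~B]{KWZ26}. A lift of such a curve to $\mathbb{R}^2\setminus\Z^2$ follows a straight line of punctures, passing a fixed number of them on one side and then as many on the other. For a special curve this number is even. The curves that are non-zero in $\Ftwo$-homology are those for which it is odd, that is, the rational curves of odd length. The same authors show that the slope of such a component determines the connectivity of $T$ \cite[Section~3]{KWZ26}. We use their results only in the following form.
\begin{enumerate}
\item[(C3)] All components of $\Khr(T)$ are closed. If $T$ and $T'$ have different connectivities, no curve of odd length occurs in both $\Khr(T)$ and $\Khr(T')$.
\end{enumerate}

\section{Operations involving dots}\label{s:dots}

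\subsection{Dot rotation}
The rotation $R_p$ carries the cube of resolutions of $T$ to that of $R_pT$. It preserves $\bullet$, $\circ$ and the saddles, and it negates a loop exactly when it exchanges the two arcs of the corresponding diagram. Hence
\[
\br{R_pT}\simeq\rho_p\br{T},
\]
where the automorphism $\rho_1$ of $\B$ negates $D_\bullet$, $\rho_2$ negates $D_\circ$, and $\rho_3=\rho_1\rho_2$. This is \cite[Theorem~9.8]{KWZ19}.

\begin{lemma}\label{lem:rotation}
The automorphism $\rho_p$ fixes every arc up to isomorphism. It multiplies the monodromy of $\gamma_V$ by $(-1)^{w_p(\gamma)}$.
\end{lemma}

\begin{proof}
Rescale the generators one after another to remove the signs from all arrows of an arc, or from all but one arrow of a closed curve. The remaining sign is the product of the original ones. For $p=3$, apply \eqref{eq:sum}.
\end{proof}

\subsection{Dot migration}
Call a complex \emph{$p$-null} if $u_p$ acts null-homotopically on it. If $Z$ is $p$-null, so are $\rho_pZ$, the cones $Z_n$, and all direct summands of $Z$.

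\begin{lemma}\label{lem:migration}
If $T$ has connectivity $p$, then $\br{T}$ is $p$-null.
\end{lemma}

\begin{proof}
This is the signed form of the argument in \cite{BNmut,W10}. Let $x,x'$ be dots on one strand, on either side of a crossing. By neck cutting, the reverse saddle at this crossing is a null-homotopy of $x+x'$. The arc from $*$ to $e_p$ passes each of its self-crossings twice. It meets the other arc an even number of times if $p=1,2$, and an odd number of times if $p=3$. So $x_*\simeq x_{e_p}$ in the first case, and $x_*\simeq-x_{e_3}$ in the second.
\end{proof}

\begin{lemma}\label{lem:cone}
If $Z$ is $p$-null, then $(\rho_pZ)_n\simeq\rho_p(Z_n)$. In particular, the same curves occur in $Z_1$ and in $(\rho_pZ)_1$.
\end{lemma}

\begin{proof}
We have $\rho_pG=G-2u_p$ for $p=1,2$, and $\rho_3G=2u_3-G$. Thus $\rho_pG\simeq\pm G$ on $\rho_pZ$, and homotopic maps have equivalent cones. The second statement follows from Lemma~\ref{lem:rotation}.
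\end{proof}

\subsection{Dot rescaling}
Fix $p$, and let $\Lambda$ be a non-zero finite-dimensional vector space with an automorphism $\lambda$. Define an additive functor $Z\mapsto Z^\Lambda$ by tensoring every generator with $\Lambda$ and replacing every monomial $b$ of $p$-weight $m$ by $b\otimes\lambda^m$. This functor preserves homotopies and cones. As in Lemma~\ref{lem:rotation}, it takes an arc to a sum of copies of that arc. It takes $\gamma_V$ to $\gamma_{V\otimes\Lambda}$, with the monodromy tensored by $\lambda^{w_p(\gamma)}$. So the same curves occur in $Z$ and in $Z^\Lambda$.

\begin{lemma}\label{lem:rescale}
If $Z$ is $p$-null, then $Z^\Lambda$ is $p$-null and $(Z^\Lambda)_1\simeq(Z_1)^\Lambda$.
\end{lemma}

\begin{proof}
The functor takes $u_p$ to $u_p\otimes\lambda$, which is therefore null-homotopic. Since $1\otimes\lambda$ is a chain automorphism, $u_p\otimes1$ is null-homotopic as well. The functor takes $G$ to $G\otimes1+u_p\otimes(\lambda-1)$, which is homotopic to $G\otimes1$.
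\end{proof}

In general, the curves occurring in $(\gamma_V)_1$ depend on the local system $V$. The next lemma shows that this dependence disappears in the situation relevant to mutation.

\begin{lemma}\label{lem:independent}
Let $\gamma$ be a closed curve with $w_p(\gamma)\neq0$, and suppose that $\gamma_V$ is $p$-null for some local system $V$. Then $\gamma_W$ is $p$-null for every local system $W$, and the set of curves occurring in $(\gamma_W)_1$ does not depend on $W$.
\end{lemma}

\begin{proof}
Let $L\subset V$ be an eigenline of the monodromy, with eigenvalue $\alpha$. The sequence
\[
0\longrightarrow\gamma_L\stackrel{\iota}{\longrightarrow}\gamma_V\longrightarrow\gamma_{V/L}\longrightarrow0
\]
splits in each homological degree, so applying $\Mor(\gamma_L,-)$ gives a long exact sequence. By (C2), the dimensions of its terms are additive in quantum degree $-2$. Hence $\iota_*$ is injective on homology in that degree. Now $\iota\circ u_p=u_p\circ\iota$ is null-homotopic, and therefore $\gamma_L$ is $p$-null.

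Put $w=w_p(\gamma)$. Regard $W$ as a module over $k[y^{\pm1}]$, with $y$ acting by the monodromy, and set
\[
\Lambda=k[\lambda^{\pm1}]\otimes_{k[y^{\pm1}]}W,\qquad y\mapsto\alpha\lambda^w.
\]
As $k[\lambda^{\pm1}]$ is free of rank $|w|$ over $k[y^{\pm1}]$, the complex $(\gamma_L)^\Lambda$ is a sum of $|w|$ copies of $\gamma_W$. By Lemma~\ref{lem:rescale}, $\gamma_W$ is $p$-null, and the curves occurring in $(\gamma_W)_1$ are exactly those occurring in $(\gamma_L)_1$.
\end{proof}

\subsection{Capping}

\begin{lemma}\label{lem:cap}
If $\Mor(\bullet,Z)$ is acyclic, then $G\simeq u_2$ on $Z$.
\end{lemma}

\begin{proof}
Join the ends $*$ and $e_2$ of $Z$ by a cap. This gives a complex $Z^\flat$ of two-ended diagrams. After delooping, such a complex is the same as a complex of free modules over the polynomial ring in one dot. Under this identification, $Z^\flat$ is $\Mor(\bullet,Z)$ up to a shift. So $Z^\flat$ is contractible, and so is the union $Z^\sharp$ of $Z^\flat$ with a new arc from $*$ to $e_2$. Saddles define chain maps $Z\to Z^\sharp\to Z$. By neck cutting, their composite is $x_*+x_{e_2}=G-u_2$.
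\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{s:proof}

We first describe what must happen if a mutation changes the complex.

\begin{lemma}\label{lem:key}
Let $Z$ be a $p$-null complex, and let $Z'$ be any complex. Suppose that replacing $Z$ by $\rho_pZ$ changes the graded homotopy type of $\Mor(Z',Z)$ or of $\Mor(Z,Z')$ over $k[G]$. Then there is a closed curve $\gamma$ of odd length such that:
\begin{enumerate}
\item $\gamma$ occurs in $Z'$, and in $Z_n$ for some $n\geq1$;
\item $\gamma_W$ is $p$-null for every local system $W$;
\item for every $W$, each curve occurring in $(\gamma_W)_1$ occurs in both $Z_1$ and $Z'_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $\Mor(Z',Z)$; the other order is identical. The quotient of this complex by $G^n$ is quasi-isomorphic to $\Mor(Z',Z_n)$. By Lemmas~\ref{lem:quotients} and~\ref{lem:cone}, there is an $n$ for which $\Mor(Z',Z_n)$ and $\Mor(Z',\rho_p(Z_n))$ have different bigraded homology.

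Decompose $Z_n$ and $Z'$ into curves. By Lemma~\ref{lem:rotation}, $\rho_p$ changes only the monodromies of the closed curves with $w_p$ odd. By (C2), such a change is invisible unless the curve also occurs in $Z'$. So there is a closed curve $\gamma$ with $w_p(\gamma)$ odd such that, up to shifts, some $\gamma_V$ is a summand of $Z_n$ and some $\gamma_{V'}$ is a summand of $Z'$. This curve has odd length and satisfies (1).

The summand $\gamma_V$ is $p$-null because $Z_n$ is. Lemma~\ref{lem:independent} gives (2), and shows that the same curves occur in $(\gamma_W)_1$, $(\gamma_V)_1$ and $(\gamma_{V'})_1$. The complex $(\gamma_V)_1$ is a summand of $(Z_n)_1$, which is a sum of two shifted copies of $Z_1$. The complex $(\gamma_{V'})_1$ is a summand of $Z'_1$. This proves (3).
\end{proof}

Put $X=\br{T}$ and $Y=\br{T'}$. By Lemma~\ref{lem:migration}, $X$ is $p$-null and $Y$ is $p'$-null. By \eqref{eq:glue}, Proposition~\ref{prop:main} asks us to compare $\Mor(Y,X)$ with $\Mor(Y,\rho_pX)$ and with $\Mor(\rho_{p'}Y,X)$.

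\begin{proof}[Proof of Proposition~\ref{prop:main} under the hypothesis of Theorem~\ref{thm:main}]
Suppose that one of the two mutations changes the complex. Apply Lemma~\ref{lem:key} to $(Z,Z')=(X,Y)$, or to $(Z,Z')=(Y,X)$ with $p'$ in place of $p$. We obtain a closed curve $\gamma$ of odd length. Give it a one-dimensional local system $W$. Then every curve occurring in $(\gamma_W)_1$ occurs in both $\Khr(T)$ and $\Khr(T')$.

Since $\ell(\gamma)$ is odd, $c(\gamma)\notin4\Z[i]^2$. By \eqref{eq:double},
\[
c\bigl((\gamma_W)_1\bigr)=2c(\gamma)\notin8\Z[i]^2.
\]
A closed curve whose length is divisible by $4$ contributes an element of $8\Z[i]^2$, whatever its local system and grading shift. Hence some curve $\varepsilon$ occurring in $(\gamma_W)_1$ has length not divisible by $4$. By (C3), $\ell(\varepsilon)$ is not odd. So $\ell(\varepsilon)\equiv2\pmod4$, contrary to the hypothesis.
\end{proof}

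\begin{proof}[Proof of Proposition~\ref{prop:main} under the hypothesis of Theorem~\ref{thm:closure}]
Reparametrizing the Conway sphere changes neither the knot nor its set of mutants. We may therefore assume that $Q=\bullet$, which has connectivity $2$. If $L(T,Q)$ has two components, then $p=2$. If it is an unknot, then $p'=2$ by hypothesis. In either case, $2\in\{p,p'\}$.

Write $X\simeq X^a\oplus X^c$, where $X^a$ is the sum of the arcs and $X^c$ is the sum of the closed curves. The Bar-Natan homology of the unknot, of the unlink and of the Hopf link is free over $k[G]$. By \eqref{eq:glue}, the homology of $\Mor(\bullet,X^c)$ is a direct summand of this free module, and by (C2) it is finite-dimensional over $k$. So $\Mor(\bullet,X^c)$ is acyclic, and hence so is $\Mor(\bullet,(X^c)_n)$ for every $n$.

Suppose that $\rho_p$ changes the complex. Since $\rho_pX^a\cong X^a$, Lemma~\ref{lem:key} applies to $(Z,Z')=(X^c,Y)$. If instead $\rho_{p'}$ changes the complex, apply the lemma to $(Z,Z')=(Y,X)$. In both cases we obtain a closed curve $\gamma$ of odd length that occurs in $X^c$ or in some $(X^c)_n$.

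Let $\gamma_W$ be a summand of $Z'$. By (C2), $\Mor(\bullet,\gamma_W)$ is acyclic, so $G\simeq u_2$ on $\gamma_W$ by Lemma~\ref{lem:cap}. Moreover, $\gamma_W$ is both $p$-null and $p'$-null. One of these properties is inherited from $Z'$, and the other is Lemma~\ref{lem:key}(2). Thus $G\simeq u_2\simeq0$ on $\gamma_W$, and $\gamma$ itself occurs in $(\gamma_W)_1$. By Lemma~\ref{lem:key}(3), it occurs in both $\Khr(T)$ and $\Khr(T')$. This contradicts (C3).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:closure}]
Proposition~\ref{prop:main} handles the first two mutants in Lemma~\ref{lem:reduce}. For the third, apply it again to the pair $(T,R_{p'}T')$. The hypothesis of Theorem~\ref{thm:main} still holds for this pair by Lemma~\ref{lem:cone}. The hypothesis of Theorem~\ref{thm:closure} still holds because it involves $T'$ only through its connectivity.
\end{proof}

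\begin{proof}[Proof of Corollary~\ref{cor:sat}]
Choose a sphere that cuts off the summand $J_2$ and meets the companion solid torus in two parallel copies of the given meridian disk. This is a Conway sphere for $P(J_1\#J_2)$. The tangle $T$ inside it consists of two parallel copies of the knotted arc $J_2$. A rotation exchanging the two disks reverses this arc, so $P(J_1\#rJ_2)$ is a mutant.

Let $Q$ join the two ends in each disk. Then $L(T,Q)$ bounds a ribbon that follows the knotted arc, so it is an unknot. Exactly two ends are oriented oppositely to $*$: the end that $T$ joins to $*$, and the other end in the disk containing $*$. As the satellite is a knot, $T'$ joins $*$ to the latter. Hence $Q$ and $T'$ have the same connectivity, and Theorem~\ref{thm:closure} applies. In characteristic $2$, the statement follows from \cite{W10,Bl}.
\end{proof}

\begin{remark}
The proof of the corollary needs winding number zero. For a $(2,2n+1)$-cable, the arcs of $Q$ and $T'$ pair the ends differently, and Theorem~\ref{thm:closure} does not apply. By Theorem~\ref{thm:main}, any pair of mutant knots with different rational Khovanov homology, cables or not, must be built from two tangles whose reduced multicurves share a curve of length $2$ modulo $4$. We do not know whether such a pair of knots exists.
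\end{remark}

\begin{thebibliography}{KWZ26}

\bibitem[BN05a]{BN}
D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem[BN05b]{BNmut}
D.~Bar-Natan, \emph{Mutation invariance of Khovanov homology}, online note, 2005.

\bibitem[Blo10]{Bl}
J.~M. Bloom, \emph{Odd Khovanov homology is mutation invariant}, Math. Res. Lett. \textbf{17} (2010), 1--10.

\bibitem[Con70]{Con}
J.~H. Conway, \emph{An enumeration of knots and links, and some of their algebraic properties}, Computational Problems in Abstract Algebra, Pergamon, 1970, 329--358.

\bibitem[Kho00]{Kh}
M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem[KWZ19]{KWZ19}
A.~Kotelskiy, L.~Watson and C.~Zibrowius, \emph{Immersed curves in Khovanov homology}, arXiv:1910.14584.

\bibitem[KWZ26]{KWZ26}
A.~Kotelskiy, L.~Watson and C.~Zibrowius, \emph{On mutation invariance in Khovanov homology}, arXiv:2602.23442.

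\bibitem[Lee05]{Lee}
E.~S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. \textbf{197} (2005), 554--586.

\bibitem[Weh03]{W03}
S.~M. Wehrli, \emph{Khovanov homology and Conway mutation}, arXiv:math/0301312.

\bibitem[Weh10]{W10}
S.~M. Wehrli, \emph{Mutation invariance of Khovanov homology over $\Ftwo$}, Quantum Topol. \textbf{1} (2010), 111--128.

\end{thebibliography}
\end{document}
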